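\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Near-optimal tree decompositions from simulated annealing in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulated annealing on elimination orders is a common way to find tree decompositions, but the evidence for its success has been numerical. Here we prove a performance guarantee for the annealing scheme of Klemm, with one change: the cost of a single bag is capped. On every network with $n$ nodes and tree-width at most $k$, and from every initial order, the process reaches with high probability an order of width at most $2k+2$ whose total table size is within a factor $1+\varepsilon$ of the minimum. The time is polynomial in $n$, with exponent $2^{O(k)}/\varepsilon^2$, both for linear cooling and at a suitable constant temperature. Without the cap, there are networks of tree-width at most five on which the process needs $\exp[\Omega(n/\log n)]$ steps from the worst initial order at every constant temperature.
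\end{abstract}

\section{Introduction}

The ground state energy and the partition function of a spin system on a network can be computed exactly by eliminating one node after another. Each elimination fills a table indexed by the states of a node and its current neighbours. These node sets are the bags of a tree decomposition. For Ising spins and bags of sizes $s_1,\dots,s_n$, the work is governed by the total table size $\sum_i 2^{s_i}$, and the largest table by the width $\max_i s_i-1$. Both depend strongly on the order of elimination.

Minimizing the width is NP-hard \cite{ACP}. For tree-width $k$, dedicated algorithms achieve width $2k+1$ in time $2^{O(k)}n$ \cite{Kor21} and width $k$ in time $2^{O(k^2)}n^4$ \cite{KL}. Optimal width by itself bounds the total table size only within a factor $2^k$ of its minimum. Costs summed over the bags are also NP-hard to minimize \cite{Wen,BF}. Dynamic programming handles special classes of graphs \cite{BF} and decompositions of bounded width \cite{RMK}.

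In applications one often uses simulated annealing instead. It has a long history for probabilistic networks \cite{Wen,Kj} and is a standard tool for tensor network contraction \cite{KPY,NLO}. Klemm \cite{Klemm} proposed a particularly simple version: neighbouring entries of the order are swapped, the cost is the logarithm of the total table size, and the inverse temperature grows linearly. It produced narrow decompositions for most of a set of 15 empirical networks.

To our knowledge, none of these annealing methods comes with a guarantee on what it finds in polynomial time. The general convergence theorem \cite{Hajek} is asymptotic. Annealing is known to be a polynomial-time approximation scheme for only a few problems, notably matchings \cite{SH} and spanning trees \cite{DRW}. Small tree-width does not settle the matter, since annealing can need exponential time to find a maximum independent set in a tree \cite{CMRW}.

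Here we show that Klemm's process, with a cap on the cost of each bag, is a polynomial-time approximation scheme for the total table size on networks of bounded tree-width. It also comes within a factor of about two of the optimal width. The reason is a property of the cost landscape. Every order that misses one of these targets can be improved by relocating a bounded number of nodes, along a sequence of swaps whose cost barrier does not grow with $n$.

Several ingredients are borrowed. The operation of splitting a branch goes back to Bellenbaum and Diestel \cite{BD}. We use Korhonen's version of it, and his use of balanced separators to break up large bags \cite{Kor21}. The division into well-linked parts and their replacement by cliques follow ideas in \cite{RSX,Kor25}. Averaging over small pieces is familiar from local search \cite{MR}. The probabilistic step uses canonical paths \cite{JS}, in the spirit of analyses that do not require mixing \cite{SH,LMRRW}. The new steps are to realize splits by few relocations across a bounded barrier, and to show that an order admitting no such improvement has nearly minimal table size.

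\section{Mathematical background and methods}

\subsection{Tree decompositions}

Let $G=(V,E)$ be a graph with $n$ nodes. For $C\subseteq V$, let $N(C)$ be the set of neighbours of $C$ outside $C$, and let $N[C]=C\cup N(C)$. A \emph{tree decomposition} is a tree $T$ whose vertices $u$, called \emph{bags}, carry sets $B_u\subseteq V$. Each node and each edge of $G$ lies in some $B_u$, and the bags containing a given node form a subtree. The width is $\max_u|B_u|-1$. The tree-width of $G$ is the least possible width.

Cutting an edge of $T$ leaves two \emph{branches}. We direct a branch $b$ away from the cut and call its first bag the \emph{top}. For a bag $u$ of $b$ we write
\begin{itemize}
\item $A_u$ for the intersection of $B_u$ with the parent bag, which for the top lies across the cut;
\item $V_u$ for the union of $B_u$ and all its descendants;
\item $D_u=V_u\setminus A_u$.
\end{itemize}
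The nodes of $B_u\setminus A_u$ are \emph{forgotten} at $u$. Nodes of $D_u$ occur only in $u$ and its descendants, so $N(D_u)\subseteq A_u$. For the top we write $A_b,V_b,D_b$, and we call $A_b$ the \emph{boundary} of $b$. The same notation applies to all of $T$ when it is directed away from a root, with $A_u=\emptyset$ at the root. The two directions agree on every branch that does not contain the root.

We use the following fact \cite{RSII}. If $G$ has tree-width at most $k$ and $W\subseteq V$, there is a set $S$ of at most $k+1$ nodes such that each component of $G-S$ contains at most $|W|/2$ nodes of $W$.

\subsection{Elimination order}

Eliminating a node means joining its neighbours pairwise and deleting it. For an order $\pi$ of $V$, let $C_\pi(v)$ be the component of $v$ in the subgraph induced by $v$ and its predecessors. When $v$ is eliminated, its neighbours are exactly $N(C_\pi(v))$ \cite{RTL}. Put
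\[
d_\pi(v)=|N(C_\pi(v))|,\qquad w_\infty(\pi)=\max_v d_\pi(v).
\]
Note that $d_\pi(v)$ depends only on the set of predecessors of $v$.

The rooted decomposition $T_\pi$ has a bag $\{v\}\cup N(C_\pi(v))$ for each $v$. Its parent is the bag of the earliest node of $N(C_\pi(v))$, or an empty root bag if there is no such node. The only node forgotten at this bag is $v$.

We say that $\pi$ \emph{follows} a rooted decomposition $T$ if $x$ precedes $y$ whenever $x$ is forgotten at a proper descendant of the bag where $y$ is forgotten. The pair $(T,\pi)$ is then a \emph{state}. For $v$ forgotten at $u$, let $d_{T,\pi}(v)$ be $|A_u|$ plus the number of nodes forgotten at $u$ that come after $v$. Then
\begin{equation}\label{eq:dT}
d_\pi(v)\le d_{T,\pi}(v).
\end{equation}
Indeed, $A_u$ comes after $v$, so $C_\pi(v)\subseteq D_u$. The neighbours of $C_\pi(v)$ therefore lie in $V_u$, and they come after $v$. The pair $(T_\pi,\pi)$ is a state with equality in \eqref{eq:dT}.

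\subsection{Simulated annealing}

We use the process of \cite{Klemm} for a cost function $r$. A step chooses $i\in\{1,\dots,n-1\}$ uniformly and proposes the order $\pi'$ obtained by swapping $\pi_i$ and $\pi_{i+1}$. It accepts with probability $\min\{1,e^{-\beta(r(\pi')-r(\pi))}\}$. A sweep consists of $n-1$ steps, and the linear schedule is $\beta=ct$ after $t$ sweeps. At fixed $\beta$, the transition matrix $P$ and the weights $\mu=e^{-\beta r}$ satisfy
\begin{equation}\label{eq:balance}
\mu(\pi)P(\pi,\pi')=\frac{\min\{\mu(\pi),\mu(\pi')\}}{n-1}
\end{equation}
for orders that differ by one swap.

\subsection{Cost functions}

For $\eta>1$, the cost function of \cite{Klemm} is
\[
w_\eta(\pi)=\log_\eta\frac{Z(\pi)}{n},\qquad Z(\pi)=\sum_v\eta^{d_\pi(v)}.
\]
For $\eta=2$ the total table size is $2Z$. We choose an integer cap $K$, put $f(s)=\eta^{\min\{s,K\}}$, and anneal with
\[
w_{\eta,K}(\pi)=\log_\eta\frac{Z_K(\pi)}{n},\qquad Z_K(\pi)=\sum_v f(d_\pi(v)).
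\]
The two costs agree on orders of width at most $K$. Throughout,
\[
M=\eta^K,\qquad \delta=\min\{1,\eta-1\},\qquad F(s)=\sum_{j=0}^{s-1}f(j).
\]
The function $F$ is convex, and $n\le Z_K(\pi)\le nM$.

We extend the cost to decompositions and to branches by
\[
Z_K(T)=\sum_{u}F(|B_u|)-\sum_{\text{edges }uu'}F(|B_u\cap B_{u'}|),\qquad
Z_K(b)=\sum_{u\in b}\big[F(|B_u|)-F(|A_u|)\big].
\]
The first expression does not depend on a root. For a state, \eqref{eq:dT} gives
\begin{equation}\label{eq:ZT}
Z_K(\pi)\le\sum_v f(d_{T,\pi}(v))=Z_K(T),
\end{equation}
with equality for $T=T_\pi$. For a subtree $R$ of $T$,
\begin{equation}\label{eq:add}
Z_K(T)=Z_K(R)+\sum_{b\text{ attached to }R}Z_K(b).
\end{equation}

\subsection{Moves}

To \emph{lift} a node set $U$ to a position $j$, all its members must stand at positions up to $j$. They are removed and reinserted, in any order, as a block ending at position $j$. A \emph{move of size $m$} leads from a state $(T,\pi)$ to a state $(T',\pi')$ by lifting a set $U$ with $|U|\le m$, subject to
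\[
d_{T',\pi'}(v)\le d_{T,\pi}(v)\qquad\text{for all }v\notin U.
\]
Moves serve only in the analysis. The next lemma turns them into swaps.

\begin{lemma}\label{lem:path}
Suppose moves of total size $m$ lead from $(T,\pi)$ to $(T',\pi')$. Then at most $2mn$ swaps lead from $\pi$ to $\pi'$. Every order on the way has $Z_K\le Z_K(T)+2mM$ and arises from $\pi$ by relocating at most $m$ nodes.
\end{lemma}
\begin{proof}
Consider one move with $U\ne\emptyset$. Carry a block to the right, absorbing the members of $U$ as they are met, and sort it at the end. This takes at most $2|U|n$ swaps. At any time, each $v\notin U$ has the predecessors it has in $\pi$ or in $\pi'$, except for the one node that the block is passing. By \eqref{eq:dT} and \eqref{eq:ZT}, the cost is at most $Z_K(T)+(|U|+1)M\le Z_K(T)+2|U|M$. The move itself raises the cost of the decomposition by at most $|U|M$. Now concatenate the moves.
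\end{proof}

\begin{lemma}\label{lem:patch}
Let $(T,\pi)$ be a state and $R$ a subtree whose bags contain at most $m$ nodes altogether. Let $T'$ be a tree decomposition obtained by replacing $R$, such that the attached branches and their boundaries are unchanged. Then a move of size $m$ leads to a state $(T',\pi')$.
\end{lemma}
\begin{proof}
Keep the root if it is outside $R$, and otherwise choose it in the new subtree. Let $U$ be the set of nodes forgotten in $R$. Every other node is forgotten in $T'$ at the same bag $u$ as before, with the same set $A_u$. Let $z$ be the bag of $R$ nearest the root. Lift $U$ to the position of the last node of $D_z$, arranged so as to follow the new subtree. Nodes forgotten below $R$ lie in $D_z$ and precede the block. Nodes forgotten at proper ancestors of $z$ come after it. So $\pi'$ follows $T'$, and $d_{T',\pi'}=d_{T,\pi}$ outside $U$.
\end{proof}

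\subsection{Splitting a branch}\label{sec:split}

In this subsection, forgotten nodes refer to the direction of the branch under consideration. A \emph{separation} of a branch $b$ is a partition $(S;P_1,\dots,P_p)$ of $V_b$ with no edge between different parts $P_i$. Empty sets are allowed. The separation is \emph{tight} if, for every bag $u$ of $b$ and every $i$,
\begin{equation}\label{eq:tight}
|S\cap D_u|\le|A_u\setminus(P_i\cup S)|,\quad\text{with strict inequality if }S\cap D_u\ne\emptyset.
\end{equation}
A tight separation restricts to a tight separation of every branch below the top. The following exchange argument is that of \cite{BD,Kor21}.

\begin{lemma}\label{lem:tight}
For every separation $(S^0;P^0_1,\dots,P^0_p)$ of $b$ there is a tight one with $|S|\le|S^0|$ and $A_b\cap P_i\subseteq P_i^0$ for all $i$.
\end{lemma}
\begin{proof}
The depth of a node is the distance from the cut to the bag where it is forgotten, and is zero on $A_b$. Among separations with the two stated properties, minimize $|S|$, and then the sum of depths over $S$. Given $u$ and $i$, define
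\[
S'=(S\setminus D_u)\cup(A_u\setminus P_i),\qquad P_i'=P_i\cup D_u,\qquad P_l'=P_l\setminus V_u\quad(l\ne i).
\]
This is a separation because $N(D_u)\subseteq A_u$. No part gains a node of $A_b$, since $D_u\cap A_b=\emptyset$. Moreover,
\[
|S'|=|S|-|S\cap D_u|+|A_u\setminus(P_i\cup S)|,
\]
and nodes of $A_u$ have smaller depth than nodes of $D_u$. A violation of \eqref{eq:tight} would therefore contradict our choice.
\end{proof}

Fix a tight separation. Call a bag $u$ \emph{mixed} if $A_u$ meets at least two parts. If $u$ is not mixed, then $A_u\subseteq P_i\cup S$ for some $i$, and \eqref{eq:tight} gives $S\cap D_u=\emptyset$. If $u$ is mixed, \eqref{eq:tight} gives
\begin{equation}\label{eq:gain}
|(A_u\cap P_i)\cup(S\cap V_u)|\le|A_u|-1\qquad\text{for every }i.
\end{equation}

Suppose the top of $b$ is mixed. Let $\mathcal M$ be the largest subtree of mixed bags containing the top. To \emph{split} $b$, replace it as follows.
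\begin{enumerate}
\item Attach a new bag $b^*$ with node set $A_b\cup S$ at the cut.
\item For each $i$, attach to $b^*$ a copy of $\mathcal M$ in which $u$ becomes a bag $u^i$ with node set $(B_u\cap P_i)\cup(S\cap V_u)$.
\item For each $u\notin\mathcal M$ whose parent is in $\mathcal M$, choose $i$ with $A_u\subseteq P_i\cup S$. Attach the branch with top $u$, unchanged, to copy $i$ of that parent.
\end{enumerate}
Below $b^*$ we obtain branches $b^1,\dots,b^p$ with boundaries $(A_b\cap P_i)\cup S$.

\begin{lemma}\label{lem:split}
Splitting gives a tree decomposition $T'$, and no copy of a bag is larger than its original. Let $\nu$ be the number of nodes forgotten at those bags of $\mathcal M$ that have at most $K+1$ nodes. Then
\[
\sum_iZ_K(b^i)\le Z_K(b)-\delta\nu,\qquad Z_K(T')\le Z_K(T)+|S|M-\delta\nu.
\]
If $(T,\pi)$ is a state and $b$ does not contain the root, the split is achieved by a move of size $|S\cap D_b|$.
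\end{lemma}
\begin{proof}
An edge of $G$ inside a bag $u\in\mathcal M$ has both ends in some $P_i\cup S$, so it lies in $u^i$. A node of $P_i$ occurs in the copies $u^i$ of its former bags in $\mathcal M$, and in no other copies. A node of $S$ occurs in $b^*$ and, in each copy, in a set of bags closed under taking parents. Each branch from step 3 keeps its boundary, because $S\cap D_u=\emptyset$ there. Hence $T'$ is a tree decomposition.

The bag $u^i$ meets its parent in the set on the left of \eqref{eq:gain}. The nodes forgotten at $u^i$ are the nodes of $P_i$ formerly forgotten at $u$. This gives the claim on sizes. Order the nodes forgotten at $u\in\mathcal M$. A node $v$ with $j$ successors among them contributes $f(|A_u|+j)$ to $Z_K(b)$. If $v\in P_i$, it contributes at most $f(|A_u|-1+j)$ to $Z_K(b^i)$. If $v\in S$, it contributes to no $Z_K(b^i)$. The saving is nonnegative, and is at least $\delta$ when $|B_u|\le K+1$. The bag $b^*$ adds at most $|S|M$.

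Finally, suppose $b$ does not contain the root. The set forgotten at $b^*$ is $U=S\cap D_b$. Lift it to the position of the last node of $D_b$. The new order follows $T'$. The comparison just made, with nodes ordered by $\pi$, gives $d_{T',\pi'}\le d_{T,\pi}$ outside $U$.
\end{proof}

If $b$ contains the root, a split can reverse the elimination of many nodes and need not be a small move. In that case, a short part of the split already pays for itself.

\begin{lemma}\label{lem:either}
Let $(T,\pi)$ be a state and $b$ a branch containing the root. Suppose the bags on the path from its top to the root have at most $K+1$ nodes. Take a tight separation of $b$ with mixed top and $|S|\le K$, and an integer $L\ge1$. Then moves of total size at most $L+4K+2$ either split $b$ or lower $Z_K(T)$ by at least $\delta L-KM$. The root stays among the bags that replace $b$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_j$ be the bags of $\mathcal M$ on that path, starting at the top. Let $\nu'$ be the number of nodes forgotten at them. We first split $b$ by moves of total size at most $3K+1+\nu'$.

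Consider the branches whose top is a mixed child of some $u_l$ and lies off the path. They do not contain the root, and their sets $D$ are disjoint. By Lemma~\ref{lem:split}, moves of total size at most $|S|\le K$ split all of them. Their new starred bags and $u_1,\dots,u_j$ form a subtree with at most $(K+1)+\nu'+K$ nodes. Replace this subtree by $b^*$ and the copies of $u_1,\dots,u_j$, attaching the remaining branches as in the split of $b$. Their boundaries do not change, so Lemma~\ref{lem:patch} applies. The result is the split of $b$.

If $\nu'\le L$, we are done. Otherwise take the largest $l$ such that more than $L$ nodes are forgotten at $u_l,\dots,u_j$. Their number is at most $L+K+1$. Apply the same construction to the branch with top $u_l$. The total size is at most $L+4K+2$, and by Lemma~\ref{lem:split} the cost falls by at least $\delta L-KM$.
\end{proof}

\subsection{Well-linked branches}

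A branch $b$ is \emph{well-linked} if every separation $(S;P_1,P_2)$ of $b$ satisfies $|A_b\cap P_i|+|S|\ge|A_b|$ for some $i$. For a subtree $R$, let $G_R$ be the subgraph induced by the nodes in its bags, with the boundary of each attached branch made into a clique. The next lemma lets us compare a small part of our decomposition with an unknown optimal order.

\begin{lemma}\label{lem:linked}
Suppose all branches attached to $R$ are well-linked. For every order $\sigma$ of $G$ there is an order $\sigma'$ of $G_R$ such that $d_{\sigma'}(v)\le d_\sigma(v)$ for each node $v$ of $G_R$ that lies in none of their boundaries.
\end{lemma}
\begin{proof}
We remove the branches one at a time. Let $H$ be the current graph, $\sigma$ its current order, and $b$ the next branch. Write $Y=A_b$ and $O=V(H)\setminus V_b$. Obtain $H'$ by deleting $D_b$ and making $Y$ a clique. Edges added in earlier rounds do not touch $D_b$, and adding edges cannot create separations. Thus $b$ is still well-linked in $H$, and $D_b$ has no neighbour in $O$. It suffices to find an order $\sigma'$ of $H'$ with $d_{\sigma'}\le d_\sigma$ on $O$.

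Neighbourhoods below refer to $H$. For any set $C$, apply well-linkedness with $S=N(C)\cap V_b$ and $P_1=C\cap V_b$. This gives
\begin{equation}\label{eq:linked}
|N(C)\cap V_b|\ge\min\{|Y\setminus C|,\ |Y\cap N[C]|\}.
\end{equation}
Call $C$ \emph{heavy} if $|Y\setminus C|<|Y\cap N[C]|$. Supersets of heavy sets are heavy. Two disjoint, non-adjacent sets $C,\tilde C$ cannot both be heavy, since then
\[
|Y\setminus C|<|Y\cap N[C]|\le|Y\setminus\tilde C|<|Y\cap N[\tilde C]|\le|Y\setminus C|.
\]
So the subgraph induced by $\sigma_1,\dots,\sigma_i$ has at most one heavy component. Denote it by $X_i$, with $X_i=\emptyset$ if there is none. These sets increase with $i$.

Let $\sigma'$ keep the order of $O$. Insert the nodes of $Y$ so that those preceding a node $\sigma_i\in O$ are exactly $Y\cap X_i$. For $v=\sigma_i\in O$, put $C=C_\sigma(v)$ and let $C'=C_{\sigma'}(v)$ in $H'$. Every edge of $H'$ with an end in $O$ is an edge of $H$. There are two cases.
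\begin{itemize}
\item If $C$ is not heavy, it is disjoint from and non-adjacent to $X_i$. Hence $C'\subseteq C\cap O$, and its neighbours in $H'$ lie in $(N(C)\cap O)\cup(Y\cap N[C])$.
\item If $C$ is heavy, then $C=X_i$. Hence $C'\subseteq C\setminus D_b$, and its neighbours in $H'$ lie in $(N(C)\cap O)\cup(Y\setminus C)$.
\end{itemize}
In both cases, \eqref{eq:linked} gives $d_{\sigma'}(v)\le|N(C)\cap O|+|N(C)\cap V_b|=d_\sigma(v)$.
\end{proof}

\section{Results}

Let $k\ge1$, put $g=\lceil\log_\eta2\rceil$, and choose any cap $K\ge2k+2g+1$. The constant in the bounds on $m$ below is absolute.

\begin{theorem}\label{thm:main}
For $0<\varepsilon\le1$ there is an integer $m=O(4^KK^2M/(\delta\varepsilon))$ with the following property. Let $G$ have tree-width at most $k$ and $n\ge4/\varepsilon$ nodes, and put
\begin{equation}\label{eq:param}
\beta_0=4mM(\ln\eta)\,n\ln n,\qquad J=\big\lceil n^{30m^2M^2}\big\rceil.
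\end{equation}
Anneal with cost $w_{\eta,K}$, from any initial order, under any non-decreasing schedule that makes at least $J$ steps with $\beta\in[\beta_0,2\beta_0]$. With probability at least $1-e^{-n}$, the process visits during these steps an order $\pi$ with
\[
w_\infty(\pi)\le2k+2g\qquad\text{and}\qquad Z(\pi)\le(1+\varepsilon)\min_\sigma Z(\sigma).
\]
If only the bound on width is required, one can take $m=O(KM/\delta)$.
\end{theorem}

The minimum is over all orders, of any width, and uses the uncapped cost. The constant schedule $\beta=\beta_0$ qualifies. So does the linear schedule with $c\le\beta_0/J$, which for $c=\beta_0/J$ needs $2J$ sweeps.

For $\eta=2$ and $K=2k+3$ we obtain width at most $2k+2$, and $w_2$ within $\log_2(1+\varepsilon)$ of its minimum, in time $n^{2^{O(k)}/\varepsilon^2}$. For $\eta=2^{1/k}$ and $K=4k+1$ we have $M\le32$ and $1/\delta=O(k)$. This gives width at most $4k$ in time $n^{O(k^4)}$.

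At constant temperature, the theorem fails without the cap.

\begin{theorem}\label{thm:nocap}
For each $\eta>1$ there are $\varepsilon,\alpha>0$ and arbitrarily large graphs of tree-width at most five with the following property. For every constant $\beta\ge0$ there is an initial order from which the process with cost $w_\eta$ visits an order with $Z\le(1+\varepsilon)\min Z$ within $\tau$ steps with probability at most $(\tau+1)e^{-\alpha n/\ln n}$.
\end{theorem}

In Sections \ref{sec:width}--\ref{sec:time}, $G$ has tree-width at most $k$. We say that $\pi$ is \emph{$m$-improvable} if there is a state $(T,\pi)$ with $Z_K(T)=Z_K(\pi)$ from which moves of total size at most $m$ lower $Z_K(T)$ by at least one.

\subsection{Reducing the width}\label{sec:width}

\begin{proposition}\label{prop:width}
Every order with $w_\infty(\pi)>2k+2g$ is $m$-improvable with $m=O(KM/\delta)$.
\end{proposition}
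\begin{proof}
Put $h=k+1+g$, so that $2h\le K+1$. Some bag of $T_\pi$ has at least $2h$ nodes. The root is empty, and bag sizes grow by at most one from parent to child. Hence there is a bag $W$ with exactly $2h$ nodes whose proper ancestors are all smaller. Attach to it a leaf with the same node set. This gives a state $(T,\pi)$ of unchanged cost. Let $b$ be the branch consisting of all bags except the new leaf. Then $A_b=W$, $V_b=V$ and $Z_K(T)=F(2h)+Z_K(b)$.

The balanced separator fact and Lemma~\ref{lem:tight} give a tight separation of $b$ with
\[
s:=|S|\le k+1,\qquad x_i:=|W\cap P_i|\le h\quad\text{for all }i.
\]
The top is mixed because $|W\setminus S|>h$. Apply Lemma~\ref{lem:either} with $L=\lceil(KM+1)/\delta\rceil$. If it lowers the cost by $\delta L-KM\ge1$, we are done.

Otherwise $b$ is split. The leaf and $b^*$ form a subtree $R$ with node set $W\cup S$. Replace $R$ by a star $R'$ with centre $S$ and leaves $(W\cap P_i)\cup S$, and attach $b^i$ to leaf $i$. By Lemma~\ref{lem:patch} this is a move of size at most $2K+1$. Convexity of $F$ and $\sum_i x_i\le2h$ give
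\[
Z_K(R')=F(s)+\sum_i[F(s+x_i)-F(s)]\le F(s)+2[F(s+h)-F(s)]\le2F(2h-g).
\]
On the other hand, $2h\le K+1$ and $\eta^g\ge2$ give
\[
F(2h)=F(g)+\eta^gF(2h-g)\ge1+2F(2h-g).
\]
Since $\sum_iZ_K(b^i)\le Z_K(b)$, the cost has fallen by at least one. The total size is at most $L+6K+3$.
\end{proof}

\subsection{Reducing the total table size}

\begin{proposition}\label{prop:cost}
Let $0<\varepsilon\le1$ and $n\ge4/\varepsilon$. Every order with $w_\infty(\pi)\le2k+2g$ and $Z_K(\pi)>(1+\varepsilon)\min Z_K$ is $m$-improvable with $m=O(4^KK^2M/(\delta\varepsilon))$.
\end{proposition}
\begin{proof}
Let $\sigma$ minimize $Z_K$. Since $Z_K(\sigma)\ge n$, we have $Z_K(\pi)-Z_K(\sigma)>\varepsilon n$. Put
\[
Q=2^KK,\qquad q=\lceil12QM/\varepsilon\rceil,\qquad L=\lceil(QM+1)/\delta\rceil.
\]

\emph{Cutting into pieces.} In $T_\pi$, replace each bag with more than two children by a path of copies and distribute the children along it. We obtain a state $(T,\pi)$ of the same cost. It has at most $3n$ bags, each with at most $K$ nodes and at most two children.

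Repeatedly cut the edge above a lowest non-root bag whose remaining subtree has at least $q$ bags. There are at most $3n/q$ cuts, and each resulting piece $R$ has fewer than $2q$ bags. Let $j_R\le2q+1$ be the number of branches of $T$ attached to $R$. Then $\sum_Rj_R\le6n/q$. Let $I_R$ be the set of nodes of $R$ that lie in none of the boundaries of these branches. Such nodes occur only in $R$, so the sets $I_R$ are disjoint.

\emph{Choosing a piece.} Define
\[
\Delta_R=Z_K(R)-\sum_{v\in I_R}f(d_\sigma(v))-j_RQM.
\]
The definition of the cost of a decomposition gives $\sum_RZ_K(R)\ge Z_K(T)$. Hence
\[
\sum_R\Delta_R\ge Z_K(\pi)-Z_K(\sigma)-6nQM/q>\varepsilon n/2.
\]
There are at most $3n/q+1\le\varepsilon n/2$ pieces. Fix one with $\Delta_R>1$.

\emph{Making its branches well-linked.} Suppose an attached branch $b$ is not well-linked. By Lemma~\ref{lem:tight} it has a tight separation with $|A_b\cap P_i|+|S|<|A_b|$ for $i=1,2$. These inequalities imply that the top is mixed and that $|S|<K$. Split $b$, add $b^*$ to the piece, and repeat.

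Each split replaces a boundary by two smaller ones, and the empty boundary is well-linked. So each original branch gives rise to fewer than $2^K$ splits. At most $Q$ of its nodes end up in the enlarged piece, counting its original boundary. All bags outside the piece continue to have at most $K$ nodes.

If an original branch contains the root, we treat it and the branches arising from it first. Whenever the branch to be split contains the root, we use Lemma~\ref{lem:either}. Suppose its second outcome occurs. Fewer than $2^K$ splits have been made before, each adding at most $KM$ to the cost. The total change is then at most $QM-\delta L\le-1$, and we stop. Otherwise this first stage is completed. All other splits are moves of size at most $K$, by Lemma~\ref{lem:split}.

\emph{Replacing the piece.} Let $R^+$ be the enlarged piece. Its attached branches are well-linked. By Lemma~\ref{lem:split}, their total cost is at most that of the original branches, which is $Z_K(T)-Z_K(R)$ by \eqref{eq:add}. The graph $G_{R^+}$ has at most $j_RQ$ nodes outside $I_R$, and $I_R$ meets no boundary. Lemma~\ref{lem:linked} gives an order $\sigma'$ of $G_{R^+}$ with
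\[
Z_K(\sigma')\le\sum_{v\in I_R}f(d_\sigma(v))+j_RQM=Z_K(R)-\Delta_R.
\]
Replace $R^+$ by $T_{\sigma'}$. Each boundary is a clique of $G_{R^+}$, so it lies in a bag of $T_{\sigma'}$, where we attach its branch. This is a move by Lemma~\ref{lem:patch}. By \eqref{eq:add}, the final cost is at most $Z_K(T)-\Delta_R$.

The first stage, the other splits and the replacement have total size at most
\[
2^K(L+4K+2)+(2q+1)Q+\big[2qK+(2q+1)Q\big]=O\big(4^KK^2M/(\delta\varepsilon)\big).\qedhere
\]
\end{proof}

\subsection{Running time}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal X$ be the set of orders covered by Proposition~\ref{prop:width} or~\ref{prop:cost}, and choose $m\ge1$ so that all of them are $m$-improvable. An order outside $\mathcal X$ has width at most $2k+2g<K$. It therefore satisfies
\[
Z=Z_K\le(1+\varepsilon)\min Z_K\le(1+\varepsilon)\min Z.
\]
For the bound on width alone, use only Proposition~\ref{prop:width}. In either case we must bound the probability of staying in $\mathcal X$ for $J$ steps. Write $\xi=m^2M^2\ge1$.

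\emph{Paths.} For each $x\in\mathcal X$, Lemma~\ref{lem:path} and \eqref{eq:ZT} give a path of at most $2mn$ swaps to an order $\phi(x)$ with $Z_K(\phi(x))\le Z_K(x)-1$. Remove any loops from the path. If $y$ lies on it, then $x$ arises from $y$ by relocating at most $m$ nodes. Hence each order lies on at most $n^{2m}$ of these paths.

Since $n\le Z_K\le nM$, every $y$ on the path of $x$ satisfies
\[
\ln\frac{Z_K(y)}{Z_K(x)}\le\frac{2mM}{n},\qquad\text{while}\qquad
\ln\frac{Z_K(\phi(x))}{Z_K(x)}\le-\frac1{nM}.
\]
Fix $\beta\in[\beta_0,2\beta_0]$ and let $\mu=e^{-\beta w_{\eta,K}}$. With \eqref{eq:param}, these bounds become
\begin{equation}\label{eq:weights}
\mu(y)\ge n^{-16\xi}\mu(x),\qquad \mu(\phi(x))\ge n^{4m}\mu(x).
\end{equation}

\emph{Escape at fixed temperature.} Let $\psi$ be a real function on orders that vanishes outside $\mathcal X$. Put
\[
\|\psi\|^2=\sum_x\mu(x)\psi(x)^2,\qquad
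\mathcal E(\psi)=\sum_{\{y,z\}}\mu(y)P(y,z)\,[\psi(y)-\psi(z)]^2.
\]
For $x\in\mathcal X$, the Cauchy--Schwarz inequality gives
\[
\psi(x)^2\le2\psi(\phi(x))^2+4mn\sum_{yz\text{ on the path of }x}[\psi(y)-\psi(z)]^2.
\]
Multiply by $\mu(x)$ and sum over $\mathcal X$. By \eqref{eq:weights}, the first terms on the right add up to at most $2n^{2m}n^{-4m}\|\psi\|^2\le\|\psi\|^2/2$. For the second terms, \eqref{eq:balance} and \eqref{eq:weights} give $\mu(x)\le n^{16\xi+1}\mu(y)P(y,z)$. Therefore
\[
\|\psi\|^2\le8m\,n^{2m+2+16\xi}\,\mathcal E(\psi)\le n^{24\xi}\,\mathcal E(\psi).
\]
Put $\lambda=n^{-24\xi}$. The restriction of $P$ to $\mathcal X$ is self-adjoint with respect to $\mu$, and $\mathcal E(\psi)=\langle\psi,(I-P)\psi\rangle_\mu$. Its largest eigenvalue is thus at most $1-\lambda$. Its entries are nonnegative, so its operator norm is also at most $1-\lambda$.

\emph{Changing temperature.} Let $p(x)$ be the probability of being at $x$ without having left $\mathcal X$ since the first of the $J$ steps. Define
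\[
|p|_\beta^2=\sum_xp(x)^2e^{\beta w_{\eta,K}(x)}.
\]
This is the squared norm of $p/\mu$. By reversibility, a step at $\beta$ multiplies $|p|_\beta$ by at most $1-\lambda$. Since $0\le w_{\eta,K}\le K$, initially $|p|_{\beta_0}\le e^{\beta_0K/2}$. All increases of $\beta$ together multiply the norm by at most $e^{\beta_0K/2}$. Finally, $\sum_xp(x)\le\sqrt{n!}\,|p|_\beta$. The probability of staying in $\mathcal X$ is therefore at most
\[
\exp(n\ln n+\beta_0K-\lambda J).
\]
We have $\beta_0K=4mM(\ln M)\,n\ln n\le4\xi n^2$. Hence $n\ln n+\beta_0K+n\le6\xi n^2\le n^{5\xi}\le\lambda J$, and the probability is at most $e^{-n}$.
\end{proof}

\subsection{Traps without the cap}

\begin{proof}[Proof of Theorem~\ref{thm:nocap}]
Let $\ell$ be large and put $a=\lceil2\log_\eta\ell\rceil$. Take disjoint sets $W_1,W_2,W_3$ of $a$ nodes each, with union $W$. For each of the three pairs $\{i,j\}$, add a pair of \emph{hubs}, each adjacent exactly to $W_i\cup W_j$. Add $\ell$ separate paths of three nodes. Then $n=3\ell+3a+6$. Eliminating $W$ before the hubs shows that the tree-width is at most five and that
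\[
\min Z\le(2\eta+1)\ell+O(\log\ell).
\]
Put $\varepsilon=(\eta^2-\eta)/(7(2\eta+1))$, and call an order \emph{good} if $Z\le(1+\varepsilon)\min Z$.

\emph{Good orders are rare.} A path contributes $2\eta+1$ to $Z$, plus $\eta^2-\eta$ if its middle node comes first. In a good order, this happens for at most $\ell/7+O(\log\ell)\le\ell/6$ paths. In a uniform order it happens independently with probability $1/3$. By Hoeffding's inequality, the fraction of good orders is at most $e^{-\ell/18}$.

\emph{The starting set.} Write $F_\infty(s)=\sum_{j<s}\eta^j$. If $d_\pi(v)\ge s-1$ for some $v$, the filled graph has a clique of $s$ nodes, and so $Z(\pi)\ge F_\infty(s)$. Let $\Omega_1$ be the set of orders in which all hubs precede $W$. It contains at least a fraction $n^{-6}$ of all orders. On $\Omega_1$,
\[
Z\le F_\infty(3a)+6\eta^{2a}+3\ell\eta^2=(1+o(1))F_\infty(3a).
\]
Let $r_1$ be the maximum of $w_\eta$ on $\Omega_1$, so that $r_1=O(\log\ell)$. Start the process uniformly on $\Omega_1$. The initial distribution is bounded pointwise by the stationary measure $e^{\beta(r_1-w_\eta)}/|\Omega_1|$, and this bound persists. At each time, the probability of being in a set $\Omega'$ is thus at most
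\begin{equation}\label{eq:occup}
n^6\,\frac{|\Omega'|}{n!}\,\exp\big[\beta\big(r_1-\min_{\Omega'}w_\eta\big)\big].
\end{equation}

\emph{High temperature.} If $\beta\le\ell/(36r_1)$, then \eqref{eq:occup} and $w_\eta\ge0$ show that the current order is good with probability at most $n^6e^{-\ell/36}$.

\emph{Low temperature.} Let $v$ denote the first node of $W$ in an order. Let $\Omega_0\supseteq\Omega_1$ be the set of orders in which $v$ is preceded by a hub from each of the two pairs adjacent to $v$. In such an order, $C_\pi(v)$ is adjacent to all of $W\setminus\{v\}$. Hence $Z\ge F_\infty(3a)\ge\ell^6/\eta$, and the order is not good. A swap can leave $\Omega_0$ in only two ways.
\begin{itemize}
\item It exchanges $v$ with the only preceding hub of an adjacent pair. Before the swap, the other hub of that pair is also in $N(C_\pi(v))$, so $d_\pi(v)\ge3a$.
\item It exchanges $v$ with the next node $v'\in W$, where both hubs of some pair adjacent to $v'$ come after $v'$. That pair is not adjacent to $v$. The other pair adjacent to $v'$ is then adjacent to $v$, so before the swap $C_\pi(v')\supseteq C_\pi(v)$. Thus $N(C_\pi(v'))$ contains $W\setminus\{v,v'\}$ and two hubs, and $d_\pi(v')\ge3a$.
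\end{itemize}
To leave $\Omega_0$, the process must therefore visit an order with $Z\ge F_\infty(3a+1)\ge\eta F_\infty(3a)$. For large $\ell$, such an order has $w_\eta\ge r_1+1/2$. If $\beta>\ell/(36r_1)$, then \eqref{eq:occup} bounds the probability of this at each time by $n^6e^{-\ell/(72r_1)}$.

In both ranges of $\beta$, the bound per step is at most $e^{-\alpha n/\ln n}$ for some $\alpha>0$ depending only on $\eta$. Sum over the $\tau+1$ times. Some initial order in $\Omega_1$ succeeds with at most the average probability.
\end{proof}

\section{Discussion}

We have obtained three results on annealing over elimination orders. (i) With capped bag costs, every order that is too wide or too expensive can be improved across a barrier in $Z_K$ that is independent of network size. (ii) Consequently, adjacent swaps and linear cooling give a polynomial-time approximation scheme for the total table size at every fixed tree-width, together with width $2k+2$ for $\eta=2$. (iii) Without the cap, no constant temperature achieves the same from every initial order. For the maximum cut computation in \cite{Klemm}, result (ii) means that the order found needs at most $1+\varepsilon$ times as many table entries as the best order.

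The guarantee concerns the annealing process and is not a practical prescription. Its exponent is very large, and the algorithms of \cite{Kor21,KL,RMK} have better worst-case running times for the problems they solve. Setting the cap requires an upper bound on the tree-width. We have run no simulations, so we make no claim about the effect of the cap on empirical networks.

Two questions remain. Theorem~\ref{thm:nocap} does not cover the uncapped cost under linear cooling from infinite temperature, which is the exact setting of \cite{Klemm}. Slow cooling may avoid the traps before they become deep. It would also be of interest to find an annealing process with equally simple steps whose running time has an exponent independent of $k$ and $\varepsilon$.

\end{document}
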